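# Optimal Capacity Bounds for MIMO Channel Sounding under Exact and Correlated Phase Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A switched multiple-input multiple-output (MIMO) channel sounder multiplies every entry of the channel matrix by a random phase factor. Baum and Bölcskei bounded the ergodic capacity $C$ of the resulting channel for a rank-1 physical channel, i.i.d. phase errors, and linearized phase factors. We remove all three restrictions. Let $U$ be the explicit Jensen upper bound and $m$ the smaller antenna number. Suppose that the phase noise covariance lies between a diagonal matrix and $K$ times that matrix. Then, for every physical channel, noise level, and signal-to-noise ratio (SNR),
$$U-m\,c(K)\le C\le U,\qquad c(K)\le\ln(2e^{\gamma}K),$$
and we determine the best possible constant $c(K)$ for every $K\ge1$. For independent phase errors it is about 1.83 bits. The same constant is optimal for Wiener phase noise under sequential switching. For unrestricted covariances, the worst-case gap is finite but at least of order $m^2\ln m$. For a rank-1 channel with unit-modulus entries and i.i.d. phase errors, we determine the total worst-case gap to within 1.84 bits, and exactly in the small-noise limit.

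## I. Introduction

A channel sounder based on time-division multiplexed switching measures the entries of a MIMO channel matrix one after another. Oscillator phase noise therefore gives each entry its own phase error. Baum and Bölcskei [1] showed that this can turn a rank-1 channel into a full-rank one and inflate the measured capacity severalfold.

Their main analytic results are lower and upper bounds on the ergodic capacity of the measured channel [1, Ths. 7–9]. These assume a rank-1 physical channel with unit-modulus entries and i.i.d. phase errors, and they replace $e^{j\varphi}$ by $1+j\varphi$. Each restriction matters. A sounder is used on channels of unknown rank, and measured phase noise is correlated [1], [3]. The linearization is not harmless either: with a single receive antenna, the lower bound of [1, Th. 7] exceeds the capacity of the exact model.

*Contributions:* All our results concern the exact model and hold at every SNR.

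- For an arbitrary physical channel and correlated phase noise, we determine the ergodic capacity to within $c(K)$ per spatial stream, and we obtain a similar result for outage capacity (Theorem 1). The constant $c(K)$ is optimal for every $K$ (Theorem 2).
- For Wiener phase noise and sequential switching, the optimal constant is $c(1)$, although $K$ grows with the array size (Theorem 3).
- Without any assumption on the covariance, no constant gap per stream is possible, but the gap is still bounded in terms of the number of streams (Theorem 4).
- We give a closed-form lower bound for all unit-modulus channels in terms of the smallest eigenvalue of the covariance (Theorem 5). In the setting of [1] we obtain bounds whose gap is optimal as the noise level tends to zero (Theorem 6).

*Previous related work:* The closest work is [1]. Correlated phase noise in sounders was studied through measurements and simulations in [2], [3]. Communication with phases unknown to the receiver, as in [4], is a different problem. Capacity bounds based on expansions into minors appear in [5], [6].

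Barvinok [7] compared the expected logarithm of a squared determinant with the logarithm of its mean. He treated independent centered real Gaussian entries and lost $\gamma+\ln2$ per row. We borrow his row-by-row conditioning. Sharp logarithmic and negative moment inequalities for sums with independent *uniform* phases are due to König [8] and Rapaport, Tkocz, and Wu [9]. Han and Song [10] obtain a sublinear gap for diagonal shifts of centered matrices with a spread-out variance profile. These results do not cover an arbitrary channel with concentrated or correlated phases.

The supermartingale in Lemma 1 is modeled on the backward heat kernel in Huisken's monotonicity formula [11]. Lemma 4 is a known infimum-convolution inequality [12], [13].

*Organization of the paper:* Section II gives the signal model. Section III compares one row of phase factors with a real Gaussian vector. Section IV treats general physical channels, and Section V the rank-1 channel. Section VI concludes, and the Appendix collects auxiliary results.

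*Notation:* Logarithms are natural, $j=\sqrt{-1}$, and $\gamma$ is Euler's constant. The symbol $\circ$ denotes the entrywise product, $\preceq$ the positive semidefinite order, and $\mathbf 1$ an all-ones vector or matrix. Throughout, $g,g_0,g_1,\dots$ are independent real standard Gaussian variables, and $\chi^2_d$ is chi-square with $d$ degrees of freedom.

For an integrable random variable $Y\ge0$, put
$$\langle Y\rangle_0=e^{\mathbb E\ln Y},\qquad \langle Y\rangle_p=(\mathbb E\,Y^{-p})^{-1/p}\quad(p>0).$$
If $\mathbb EY>0$, the *Jensen gap* of $Y$ is $J(Y)=\ln\mathbb EY-\mathbb E\ln Y\ge0$. It is invariant under scaling. We write $Y\ge_{\rm Lt}Y'$ if $\mathbb Ee^{-tY}\le\mathbb Ee^{-tY'}$ for all $t>0$. Finally, with $\psi$ the digamma function,
$$\delta_d=J(\chi_d^2)=\ln(d/2)-\psi(d/2).$$
This sequence is decreasing, $\delta_1=\gamma+\ln2$, and $\delta_d=1/d+O(d^{-2})$.

## II. Signal Model for Switched Channel Sounding

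We use the model of [1]. The physical channel $\mathbf H=(h_{il})$ is a complex matrix, and the sounder observes the effective channel
$$\widehat{\mathbf H}=(h_{il}e^{j\varphi_{il}}),\qquad \boldsymbol\Phi=(\varphi_{il})\sim\mathcal N(\mathbf 0,\boldsymbol\Sigma).$$
Here we identify $\boldsymbol\Phi$ with the vector of its entries. A frequency offset contributes deterministic unit-modulus factors, which we absorb into $\mathbf H$. After transposing if necessary, $\mathbf H$ is $m\times n$ with $m\le n$. We take $\mathbf H$ to be deterministic. A random channel independent of $\boldsymbol\Phi$ is handled by conditioning.

Let $s>0$ be the SNR divided by the number of transmit antennas, and set
$$Z=Z(\boldsymbol\Phi)=\det(\mathbf I+s\widehat{\mathbf H}\widehat{\mathbf H}^H),\qquad C=\mathbb E\ln Z,\qquad U=\ln\mathbb EZ.$$
Thus $\ln Z$ is the mutual information under isotropic Gaussian input, $C$ is the ergodic capacity in the sense of [1], and $U-C=J(Z)\ge0$.

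The Cauchy–Binet formula gives
$$Z=\sum_{|\mathcal A|=|\mathcal B|}s^{|\mathcal A|}\,|\det\widehat{\mathbf H}_{\mathcal A,\mathcal B}|^2,\tag{1}$$
where $\mathcal A$ and $\mathcal B$ are sets of rows and columns and the empty minor equals 1. Consequently, $U$ is given by the finite sum
$$e^U=\sum_{|\mathcal A|=|\mathcal B|}s^{|\mathcal A|}\sum_{\pi,\pi'}h_\pi h_{\pi'}^*\,e^{-\frac12(\mathbf e_\pi-\mathbf e_{\pi'})^T\boldsymbol\Sigma(\mathbf e_\pi-\mathbf e_{\pi'})}.\tag{2}$$
In (2), $\pi,\pi'$ run over the bijections $\mathcal A\to\mathcal B$, $h_\pi=\operatorname{sgn}(\pi)\prod_ih_{i\pi(i)}$, and $\mathbf e_\pi$ is the indicator vector of the positions $(i,\pi(i))$.

As $s\to\infty$, $s^{-m}Z$ decreases to $\det(\widehat{\mathbf H}\widehat{\mathbf H}^H)$. Unless this determinant vanishes almost surely, monotone convergence gives
$$\lim_{s\to\infty}(U-C)=J\big(\det(\widehat{\mathbf H}\widehat{\mathbf H}^H)\big).\tag{3}$$

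## III. Effect of Phase Errors on a Single Row

The phase factor $e^{j\varphi}$ is the endpoint of a martingale that moves in one real direction at a time, at a deterministic speed. This leads to a Gaussian comparison that is valid at every noise level.

**Lemma 1.** Let $\varphi_1,\dots,\varphi_n$ be either

- (i) independent real Gaussian variables with arbitrary means and variances, or
- (ii) samples of a Wiener process at arbitrary times.

Let $\mathbf z=\mathbf a_0+\sum_l\mathbf a_le^{j\varphi_l}$ with deterministic complex vectors $\mathbf a_l$. Put $\boldsymbol\mu=\mathbb E\mathbf z$ and $\mathbf R=\mathbb E(\mathbf z-\boldsymbol\mu)(\mathbf z-\boldsymbol\mu)^H$. Then, for all $t>0$,
$$\mathbb Ee^{-t\|\mathbf z\|^2}\le\det(\mathbf I+2t\mathbf R)^{-1/2}\exp\big(-t\boldsymbol\mu^H(\mathbf I+2t\mathbf R)^{-1}\boldsymbol\mu\big).\tag{4}$$

*Proof:* We first show that $\mathbf z=\mathbf z_1$ for a bounded martingale of the form
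$$\mathbf z_\tau=\boldsymbol\mu+\sum_l\int_0^\tau\zeta_l\,\mathbf b_l\,dB_l,\qquad0\le\tau\le1.$$
Here the $B_l$ are independent real Brownian motions, the $\zeta_l$ are adapted with $|\zeta_l|=1$, and the $\mathbf b_l$ are *deterministic*, bounded, and piecewise continuous.

In case (i), write $\varphi_l=x_l+\sqrt{d_l}B_l(1)$. The conditional mean of $e^{j\varphi_l}$ at time $\tau$ is $e^{j(x_l+\sqrt{d_l}B_l(\tau))}e^{-d_l(1-\tau)/2}$. Itô's formula gives the representation with
$$\zeta_l=je^{j(x_l+\sqrt{d_l}B_l(\tau))},\qquad\mathbf b_l=\sqrt{d_l}\,e^{-d_l(1-\tau)/2}\mathbf a_l.$$
In case (ii), write $\varphi_l=\sqrt dB(t_l)$ with $t_l\in[0,1]$. All samples with $t_l>\tau$ share the factor $e^{j\sqrt dB(\tau)}$. There is therefore a single integral, with
$$\zeta=je^{j\sqrt dB(\tau)},\qquad\mathbf b=\sqrt d\sum_{l:\,t_l>\tau}e^{-d(t_l-\tau)/2}\mathbf a_l.$$

Let $\mathbf R_\tau=\sum_l\int_\tau^1\mathbf b_l\mathbf b_l^H$, so that $\mathbf R_1=\mathbf 0$ and, by the Itô isometry, $\mathbf R_0=\mathbf R$. Define
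$$\mathbf A=t(\mathbf I+2t\mathbf R_\tau)^{-1},\qquad V(\tau,\mathbf y)=\det(\mathbf I+2t\mathbf R_\tau)^{-1/2}e^{-\mathbf y^H\mathbf A\mathbf y}.$$
Since $d\mathbf A/d\tau=2\sum_l\mathbf A\mathbf b_l\mathbf b_l^H\mathbf A$, we have
$$\partial_\tau V=V\sum_l\big(\mathbf b_l^H\mathbf A\mathbf b_l-2|\mathbf y^H\mathbf A\mathbf b_l|^2\big).$$
Half the second derivative of $V$ along the real direction $\zeta_l\mathbf b_l$ is
$$V\big(2(\operatorname{Re}\zeta_l\mathbf y^H\mathbf A\mathbf b_l)^2-\mathbf b_l^H\mathbf A\mathbf b_l\big).$$
By Itô's formula, the drift of the bounded process $V(\tau,\mathbf z_\tau)$ is therefore
$$-2V\sum_l(\operatorname{Im}\zeta_l\mathbf z_\tau^H\mathbf A\mathbf b_l)^2\le0.$$
Hence $\mathbb EV(1,\mathbf z)\le V(0,\boldsymbol\mu)$, which is (4). ∎

**Lemma 2.** In the setting of Lemma 1, let $\nu^2=\operatorname{Tr}\mathbf R$.

- (a) We have $\|\mathbf z\|^2\ge_{\rm Lt}(\|\boldsymbol\mu\|+\nu g)^2\ge_{\rm Lt}(\|\boldsymbol\mu\|^2+\nu^2)g^2$. The second comparison holds for arbitrary values of $\|\boldsymbol\mu\|$ and $\nu$. In particular, $J(\|\mathbf z\|^2)\le\delta_1$.
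- (b) If $\mathbf R=v\mathbf P$, where $v>0$ and $\mathbf P$ is an orthogonal projection of rank at least $d\ge1$, then $\|\mathbf z\|^2\ge_{\rm Lt}v\chi_d^2$ and $J(\|\mathbf z\|^2)\le\delta_d$.

*Proof:* The inequality $e^x\ge1+x$ gives, for $k\ge1$ and $v,b\ge0$,
$$(1+2tv)^{-k/2}e^{-tb/(1+2tv)}\le\big(1+2t(v+b/k)\big)^{-k/2}.\tag{5}$$

For (a), note that $\det(\mathbf I+2t\mathbf R)\ge1+2t\nu^2$ and $\mathbf R\preceq\nu^2\mathbf I$. The right side of (4) is thus at most the left side of (5) with $k=1$, $v=\nu^2$, and $b=\|\boldsymbol\mu\|^2$. The two sides of (5) are then the Laplace transforms of the two comparison variables.

For (b), apply (4) and (5) with $k=\operatorname{rank}\mathbf P$ and $b=\|\boldsymbol\mu\|^2$. This gives $\|\mathbf z\|^2\ge_{\rm Lt}(v+b/k)\chi_k^2$, and both sides have the same mean.

The bounds on $J$ follow from Lemma 3(a) in the Appendix. ∎

## IV. Effect of Phase Errors on Capacity

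### A. Correlated Phase Noise

We measure correlation by a number $K\ge1$ such that
$$\mathbf D\preceq\boldsymbol\Sigma\preceq K\mathbf D\quad\text{for some diagonal }\mathbf D\succeq\mathbf 0.\tag{6}$$
Independent phase errors with arbitrary variances have $K=1$. Every nonsingular $\boldsymbol\Sigma$ satisfies (6) with $K$ equal to its condition number. If the phases are distinct samples of a stationary sequence with spectral density in $[S_{\min},S_{\max}]$, then $K=S_{\max}/S_{\min}$ works for all array sizes and all switching patterns.

For $0\le p<1/2$, define
$$c_p(K)=\sup_{w,r\ge0}\Big\{\ln\big(1+(w+r\sqrt{K-1})^2\big)-\frac{r^2}{2(1+p)}-\ln\langle(w+g)^2\rangle_p\Big\},\tag{7}$$
and put $c(K)=c_0(K)$.

**Theorem 1.** Under (6), for every $\mathbf H$, every $s>0$, and $0\le p<1/2$,
$$\ln\langle Z\rangle_p\ge U-m\,c_p(K).\tag{8}$$
In particular,
$$U-m\,c(K)\le C\le U.\tag{9}$$
Moreover, $c(1)=\gamma+\ln2$ and
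$$\ln(2e^\gamma K)-\tfrac12\le c(K)\le\ln(2e^\gamma K).\tag{10}$$

*Proof:* Let $d_{il}$ be the diagonal entries of $\mathbf D$, and let $\mathbf Q=(\boldsymbol\Sigma-\mathbf D)^{1/2}$. Then $\boldsymbol\Phi$ has the law of $\mathbf Q\mathbf g+\boldsymbol\Xi$, where $\mathbf g\sim\mathcal N(\mathbf 0,\mathbf I_{mn})$ and $\boldsymbol\Xi\sim\mathcal N(\mathbf 0,\mathbf D)$ are independent.

Fix $\mathbf x,\mathbf y\in\mathbb R^{mn}$ and put $\mathbf q=\mathbf Q(\mathbf y-\mathbf x)$. Since $\mathbf Q\mathbf Q^T\preceq(K-1)\mathbf D$, we have $q_{il}=0$ whenever $d_{il}=0$. For the same reason, there are $r_i\ge0$ with
$$u_i^2:=\sum_{l:\,d_{il}>0}\frac{q_{il}^2}{d_{il}}=(K-1)r_i^2,\qquad\sum_ir_i^2\le\|\mathbf x-\mathbf y\|^2.\tag{11}$$
For $K=1$ we take $r_i=0$.

*Exchanging one row:* Let $\boldsymbol\Phi^{(i)}$ agree with $\mathbf Q\mathbf x+\boldsymbol\Xi$ in the first $i$ rows and with $\mathbf Q\mathbf y+\boldsymbol\Xi$ in the others. Let $Z_i$ be the conditional mean of $Z(\boldsymbol\Phi^{(i)})$ given the first $i$ rows of $\boldsymbol\Xi$. Then
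$$Z_0=\mathbb EZ(\mathbf Q\mathbf y+\boldsymbol\Xi),\qquad Z_m=Z(\mathbf Q\mathbf x+\boldsymbol\Xi).$$

Fix the first $i-1$ rows of $\boldsymbol\Xi$ and average $Z$ over the rows after the $i$th. Every minor in (1) is affine in the phase factors $\theta_1,\dots,\theta_n$ of row $i$. The average is therefore a positive semidefinite Hermitian form in $(1,\theta_1,\dots,\theta_n)$, and can be written as
$$\|\mathbf z\|^2,\qquad\mathbf z=\mathbf a_0+\sum_l\mathbf a_l\theta_l.$$

Let $\boldsymbol\mu_x$ and $\boldsymbol\mu_y$ be the means of $\mathbf z$ when row $i$ is taken from $\mathbf Q\mathbf x+\boldsymbol\Xi$ and from $\mathbf Q\mathbf y+\boldsymbol\Xi$, respectively. In both cases, the total variance of $\mathbf z$ is
$$\nu^2=\sum_l(1-e^{-d_{il}})\|\mathbf a_l\|^2.$$
The Cauchy–Schwarz inequality and $de^{-d}\le1-e^{-d}$ give
$$\|\boldsymbol\mu_y-\boldsymbol\mu_x\|\le\sum_le^{-d_{il}/2}|q_{il}|\,\|\mathbf a_l\|\le u_i\nu.$$
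Hence
$$Z_{i-1}=\nu^2+\|\boldsymbol\mu_y\|^2\le\nu^2+(\|\boldsymbol\mu_x\|+u_i\nu)^2.$$
On the other hand, Lemmas 2(a) and 3(a) show that, conditionally on the fixed rows,
$$\langle Z_i\rangle_p\ge\langle(\|\boldsymbol\mu_x\|+\nu g)^2\rangle_p.$$
If $\nu>0$, we use (7) with $w=\|\boldsymbol\mu_x\|/\nu$ and $r=r_i$ to obtain, still conditionally,
$$\langle Z_i\rangle_p\ge Z_{i-1}\exp\Big(-c_p(K)-\frac{r_i^2}{2(1+p)}\Big).\tag{12}$$
If $\nu=0$, then $Z_i=Z_{i-1}$, and (12) holds because $c_p(K)\ge0$.

*Combining the rows:* The quantity $\langle\cdot\rangle_p$ can be computed by iterated conditioning. Thus (11) and (12) give
$$\ln\mathbb EZ(\mathbf Q\mathbf y+\boldsymbol\Xi)\le\ln\langle Z(\mathbf Q\mathbf x+\boldsymbol\Xi)\rangle_p+m\,c_p(K)+\frac{\|\mathbf x-\mathbf y\|^2}{2(1+p)}$$
for all $\mathbf x,\mathbf y$. The function $Z$ is continuous, bounded, and at least 1. Lemma 4 in the Appendix therefore applies and yields $\mathbb EZ\le e^{mc_p(K)}\langle Z\rangle_p$. This proves (8) and (9).

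*Estimating the constant:* For $w,u\ge0$, let $\lambda=(1+(w+u)^2)/(1+w^2)$. We claim that, for every $b>1$,
$$\ln\lambda\le\ln b+\frac{u^2}{2(b-1)}.\tag{13}$$
We may assume $\lambda>b$. We have $(\lambda-1)(1+w^2)=u(2w+u)$, and the Cauchy–Schwarz inequality gives
$$(2w+u)^2\le(1+w^2)(1+(w+u)^2)=\lambda(1+w^2)^2.$$
Thus $(\lambda-1)^2\le\lambda u^2$. Using $\ln x\le(x-1/x)/2$ for $x\ge1$, we get
$$\ln\frac\lambda b\le\frac{\lambda^2-b^2}{2\lambda b}\le\frac{(\lambda-1)^2}{2\lambda(b-1)}\le\frac{u^2}{2(b-1)}.$$
The middle step holds because
$$b(\lambda-1)^2-(b-1)(\lambda^2-b^2)=(\lambda-b)^2+b(b-1)^2\ge0.$$
This proves (13).

By Lemmas 2(a) and 3(a), $\langle(w+g)^2\rangle_p\ge(1+w^2)\langle g^2\rangle_p$. Applying (13) with $u=r\sqrt{K-1}$ and $b=1+(1+p)(K-1)$ gives
$$c_p(K)\le\ln\big(1+(1+p)(K-1)\big)-\ln\langle g^2\rangle_p.\tag{14}$$
For $K=1$, (14) follows without (13). Since $-\ln\langle g^2\rangle_0=\delta_1$, we obtain the upper bound in (10). The choice $(w,r)=(0,1)$ in (7) gives the lower bound, and $(w,r)=(0,0)$ gives $c(1)\ge\delta_1$. ∎

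Theorem 1 also controls outage capacity. We have $\mathbb E|g|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi<1.721$, so (14) gives $c_{1/4}(K)\le\ln(11K)$. Markov's inequality for $Z^{-1/4}$ and for $Z$ then shows that the $\varepsilon$-quantile $C_\varepsilon$ of the mutual information satisfies
$$U-m\ln(11K)-4\ln\frac1\varepsilon\le C_\varepsilon\le U+\ln\frac1{1-\varepsilon}.$$

We next show that the constant in (9) is exact.

**Theorem 2.** For every $K\ge1$ and every $c<c(K)$, there are a square channel $\mathbf H$, a covariance satisfying (6), and an SNR for which $U-C>mc$.

*Proof:* Fix $w,r\ge0$ and let $m=n=k+1$. Take $h_{ii}=e^{j\varepsilon w}$ for $i\ge2$, and let all other entries of $\mathbf H$ equal 1. Take
$$\varphi_{ii}=\varepsilon\big(g_i+g_0\sqrt{(K-1)/k}\big),\qquad i\ge2,$$
and let all other phases vanish. The $k$ nonzero phases have covariance $\varepsilon^2(\mathbf I+(K-1)\mathbf 1\mathbf 1^T/k)$, so (6) holds.

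Subtracting the first row from the others gives
$$\det\widehat{\mathbf H}=\prod_{i=2}^m(e^{j\varepsilon Y_i}-1),\qquad Y_i=w+g_i+g_0\sqrt{(K-1)/k}.$$
The variable $\varepsilon^{-2k}|\det\widehat{\mathbf H}|^2$ is at most $\prod_iY_i^2$ and converges to it as $\varepsilon\to0$. By (3) and Lemma 3(c), the supremum of $U-C$ over $s$ and $\varepsilon$ is at least $J(\prod_iY_i^2)$.

Conditioning on $g_0$ yields
$$\mathbb E\prod_iY_i^2\ge\mathbb P(g_0\ge r\sqrt k)\,\big(1+(w+r\sqrt{K-1})^2\big)^k.$$
As $k\to\infty$, we have $k^{-1}\ln\mathbb P(g_0\ge r\sqrt k)\to-r^2/2$. Also $\mathbb E\ln Y_i^2\to\mathbb E\ln(w+g)^2$, because $Y_i\sim\mathcal N(w,1+(K-1)/k)$. Hence $\liminf J(\prod_iY_i^2)/m$ is at least the expression in braces in (7) with $p=0$. Since $w$ and $r$ were arbitrary, the claim follows. ∎

For $K=1$ and $w=0$, this example places the worst-case gap between $(m-1)\delta_1$ and $m\delta_1$ for every $m$.

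The example uses unequal variances, but linear growth occurs even for $\boldsymbol\Sigma=\sigma^2\mathbf I$. Let $\mathbf H$ be block diagonal with $m/2$ all-ones blocks of size $2\times2$. Then $|\det\widehat{\mathbf H}|^2$ is a product of $m/2$ independent copies of $|e^{2j\sigma g}-1|^2$. Letting $\sigma\to0$ as above shows that the supremum of the gap is at least $m\delta_1/2$.

### B. Free-Running Oscillators

For a free-running oscillator, $\varphi_{il}=W(t_{il})$, where $W$ is a Wiener process and $t_{il}$ is the time at which entry $(i,l)$ is measured. Here $K$ grows with the array size.

Call the sounding pattern *sequential* if the rows are measured in time intervals with disjoint interiors, or if the columns are. The regular pattern of [1] is sequential whenever one sweep of the receive array ends before the next begins. The times within an interval are arbitrary and may coincide.

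**Theorem 3.** For Wiener phase noise of any linewidth and any sequential pattern,
$$U-m(\gamma+\ln2)\le C\le U$$
for all $\mathbf H$ and $s$. The constant $\gamma+\ln2$ cannot be reduced.

*Proof:* By (1) and Lemma 3(b), it suffices to prove $J(|\det\mathbf X|^2)\le k\delta_1$ for each $k\times k$ submatrix $\mathbf X$ of $\widehat{\mathbf H}$ whose determinant is not almost surely zero. After transposing if necessary, the rows of $\mathbf X$ are measured in intervals with disjoint interiors. Let $\tau_i$ be their left endpoints.

Multiplying row $i$ by $e^{-jW(\tau_i)}$ preserves $|\det\mathbf X|$. It also makes the rows independent, each with phases of type (ii) in Lemma 1. Let $Z_i$ be the conditional mean of $|\det\mathbf X|^2$ given the first $i$ of these rows. As before, $Z_i$ is a positive semidefinite Hermitian form in row $i$. Lemma 2(a) gives $\mathbb E\ln Z_i\ge\mathbb E\ln Z_{i-1}-\delta_1$. Summing over $i$ proves the bound.

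For optimality, let $\mathbf H=\mathbf 1$ be square and let $W$ be standard. Measure entry $(i,l)$ at time $i$ if $l<i$, and at time $i+\varepsilon^2$ otherwise. Normalize each row so that its first entry is 1, and subtract the first row from the others. This shows that $|\det\widehat{\mathbf H}|^2$ has the law of $\prod_{i=2}^m|e^{j\varepsilon g_i}-1|^2$. By (3) and Lemma 3(c), the supremum of the gap is at least $(m-1)\delta_1$. ∎

### C. Unrestricted Covariance

Let $\Gamma_m$ be the supremum of $U-C$ over all $n\ge m$, all $\mathbf H$, all $s$, and all covariances, including singular ones.

**Theorem 4.** For $m\ge2$ and $q=m(m-1)/2$,
$$\ln\big((2q-1)!!\big)+q\delta_1\le\Gamma_m<\infty.$$
The lower bound is $(1+o(1))\,m^2\ln m$.

*Proof:* Let $\mathbf H=\mathbf 1$ be square and $\varphi_{il}=\varepsilon g(i-1)(l-1)$. Vandermonde's formula gives
$$|\det\widehat{\mathbf H}|^2=\prod_{l<l'}|e^{j\varepsilon g(l'-l)}-1|^2.$$
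After division by $\varepsilon^{2q}\prod_{l<l'}(l'-l)^2$, this is at most $g^{2q}$ and converges to it as $\varepsilon\to0$. By (3) and Lemma 3(c), $\Gamma_m\ge J(g^{2q})$, which is the stated lower bound. Its asymptotics follow from Stirling's formula.

For finiteness, let $f\not\equiv0$ be an exponential sum with at most $N$ terms, as in Theorem 7 in the Appendix. Normalize it so that $\sup_{[-1,1]}|f|=1$. That theorem gives $|f(y)|\le(A(1+|y|))^N$. It also shows that, for $R\ge1$ and $t\ge0$, the set $\{|x|\le R:|f(x)|\le e^{-Nt}\}$ has measure at most $2ARe^{-t}$. With $R=e^{t/3}$, we get
$$\mathbb P\big(|f(g)|\le e^{-Nt}\big)\le ARe^{-t}+R^{-2}=(A+1)e^{-2t/3}.$$
Integrating over $t$ gives $\mathbb E\ln|f(g)|\ge-\frac32(A+1)N$. Hence, for an absolute constant $A'$,
$$\ln|f(y)|\le\mathbb E\ln|f(g)|+N\ln\big(A'(1+|y|)\big).\tag{15}$$
This inequality does not depend on the normalization, and it also holds for $f\equiv0$.

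A $k\times k$ minor of $\widehat{\mathbf H}$ has the law of $P(\mathbf g)$, where $\mathbf g$ is standard Gaussian in $\mathbb R^{k^2}$ and $P$ is an exponential sum with at most $N=k!$ terms. Applying (15) to one coordinate after another gives
$$|P(\mathbf y)|^2\le\langle|P(\mathbf g)|^2\rangle_0\prod_{i=1}^{k^2}\big(A'(1+|y_i|)\big)^{2N}.$$
Averaging over a standard Gaussian $\mathbf y$ bounds $J(|P(\mathbf g)|^2)$ in terms of $k$ alone. The claim follows from (1) and Lemma 3(b). ∎

## V. The Rank-1 Physical Channel

We now return to the channel studied in [1], for which closed forms are available. The first result needs only unit-modulus entries. It therefore allows any rank, any frequency offset, and any sounding pattern. It relates the phase covariance to the determinant of the effective channel, a question left open in [1, Sec. VI].

**Theorem 5.** Suppose that $|h_{il}|=1$ for all $i,l$ and that $\boldsymbol\Sigma\succeq\sigma^2\mathbf I$ with $\sigma>0$. Put $v_i=1-e^{-\sigma^2(1+1/i)}$. Then, with independent chi-square variables,
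$$\det(\widehat{\mathbf H}\widehat{\mathbf H}^H)\ge_{\rm Lt}n\prod_{i=1}^{m-1}v_i\chi^2_{n-i},\tag{16}$$
and
$$C\ge\ln\Big(1+\sum_{k=1}^ms^k\binom mk\frac{n!}{(n-k)!}\prod_{i=1}^{k-1}v_ie^{-\delta_{n-i}}\Big).\tag{17}$$

*Proof:* Split off an independent phase component with covariance $\boldsymbol\Sigma-\sigma^2\mathbf I$, condition on it, and absorb it into $\mathbf H$. We may thus assume $\boldsymbol\Sigma=\sigma^2\mathbf I$.

Let $\mathbf h_i$ and $\boldsymbol\varphi_i$ be the rows of $\mathbf H$ and $\boldsymbol\Phi$, written as columns. Let $\bar{\boldsymbol\varphi}_i$ be the average of $\boldsymbol\varphi_1,\dots,\boldsymbol\varphi_i$. The Helmert differences
$$\boldsymbol\eta_i=\boldsymbol\varphi_{i+1}-\bar{\boldsymbol\varphi}_i\sim\mathcal N\big(\mathbf 0,\sigma^2(1+1/i)\mathbf I\big)$$
are uncorrelated and hence independent. For $a\le i$, the vector $\boldsymbol\varphi_a-\bar{\boldsymbol\varphi}_i$ is a linear combination of $\boldsymbol\eta_1,\dots,\boldsymbol\eta_{i-1}$.

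Let $G_i$ be the Gram determinant of the first $i$ rows of $\widehat{\mathbf H}$. Subtracting $\bar{\boldsymbol\varphi}_i$ from the phases of every row does not change Gram determinants. Thus $G_i$ is a function of $\boldsymbol\eta_1,\dots,\boldsymbol\eta_{i-1}$, and
$$G_{i+1}=G_i\,\|\mathbf P_i(\mathbf h_{i+1}\circ e^{j\boldsymbol\eta_i})\|^2.$$
Here exponentials act entrywise, and $\mathbf P_i$ projects onto the orthogonal complement of the vectors $\mathbf h_a\circ e^{j(\boldsymbol\varphi_a-\bar{\boldsymbol\varphi}_i)}$, $a\le i$.

Given $\boldsymbol\eta_1,\dots,\boldsymbol\eta_{i-1}$, the projection $\mathbf P_i$ is fixed and has rank at least $n-i$. The projected vector has covariance $v_i\mathbf P_i$. Lemma 2(b) therefore gives $G_{i+1}\ge_{\rm Lt}G_iv_i\chi^2_{n-i}$, with an independent chi-square factor. Multiplication by an independent nonnegative variable preserves $\ge_{\rm Lt}$, and $G_1=n$. Induction proves (16).

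Finally, expand $Z$ into the principal minors of $s\widehat{\mathbf H}\widehat{\mathbf H}^H$ and apply (16) to each set of $k$ rows. Since $\langle\chi_d^2\rangle_0=de^{-\delta_d}$, Lemma 3(a) and (b) yield (17). ∎

For the rank-1 channel, the gap is governed by
$$\Delta=\sum_{i=1}^{m-1}\delta_{n-i}=\ln\frac n{n-m+1}+O(1).$$

**Theorem 6.** Let $\mathbf H$ have rank 1 and unit-modulus entries. Let $\boldsymbol\Sigma=\sigma^2\mathbf I$ with $\sigma>0$, and put $\kappa=e^{-\sigma^2}$. Then
$$U=\ln\Big(1+\sum_{k=1}^ms^k\binom mk\frac{n!}{(n-k)!}(1-\kappa)^{k-1}\big(1+(k-1)\kappa\big)\Big)\tag{18}$$
and
$$0\le U-C\le\Delta+\min\Big\{\delta_{n-m+1},\ \frac{\sigma^2}2(1+\ln m)\Big\}.\tag{19}$$
The term $\Delta$ is optimal for every $m$ and $n$, since $\lim_{\sigma\to0}\lim_{s\to\infty}(U-C)=\Delta$.

*Proof:* Multiplying rows and columns by unit-modulus constants, we may assume $\mathbf H=\mathbf 1$. The rows $\boldsymbol\theta_i$ of $\widehat{\mathbf H}$ are then independent, with mean $\sqrt\kappa\,\mathbf 1$ and covariance $v\mathbf I$, where $v=1-\kappa$.

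Let $G_i$ and $G_i'$ be the Gram determinants of $(\boldsymbol\theta_1,\dots,\boldsymbol\theta_i)$ and $(\mathbf 1,\boldsymbol\theta_1,\dots,\boldsymbol\theta_i)$. Let $\mathbf P_i$ and $\mathbf P_i'$ now project onto the orthogonal complements of these two families. Then $G_0=1$, $G_0'=n$, and
$$G_{i+1}=G_i\|\mathbf P_i\boldsymbol\theta_{i+1}\|^2,\qquad G'_{i+1}=G_i'\|\mathbf P_i'\boldsymbol\theta_{i+1}\|^2.\tag{20}$$
Write $\mathbb E_i$ for expectation given the first $i$ rows. Since $G_i\|\mathbf P_i\mathbf 1\|^2=G_i'$ and $\mathbf P_i'\mathbf 1=\mathbf 0$,
$$\mathbb E_iG_{i+1}=v(n-i)G_i+\kappa G_i',\qquad\mathbb E_iG'_{i+1}=v(n-i-1)G_i'.\tag{21}$$
Induction gives, for $i<n$ and $k\le m$,
$$\mathbb EG_i'=\frac{n!\,v^i}{(n-i-1)!},\qquad\mathbb EG_k=\frac{n!}{(n-k)!}v^{k-1}(v+k\kappa).$$
The expansion of $Z$ into principal minors now proves (18).

*First bound in (19):* Fix $k\le m$ and let $Z_i=\mathbb E_iG_k$. By (21), $Z_i=\alpha_iG_i+\beta_iG_i'$ with deterministic $\alpha_i,\beta_i\ge0$ and $\beta_k=0$.

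Given the first $i-1$ rows, (20) expresses $Z_i$ as a nonnegative combination of the squared norms of two projections of $\boldsymbol\theta_i$. Their ranks are at least $n-i+1$ and $n-i$. By Lemmas 2(b) and 3(b), the conditional Jensen gap of $Z_i$ is at most $\delta_{n-i}$ for $i<k$. For $i=k$ only the first projection occurs, and the gap is at most $\delta_{n-k+1}$. Summing over $i$ gives
$$J(G_k)\le\sum_{i=1}^{k-1}\delta_{n-i}+\delta_{n-k+1}\le\Delta+\delta_{n-m+1}.$$
Lemma 3(b) transfers this bound to $Z$.

*Second bound in (19):* Convexity of $\sinh$ on $[0,\infty)$ gives
$$\frac{v_i}v=e^{-\sigma^2/(2i)}\,\frac{\sinh(\sigma^2(1+1/i)/2)}{\sinh(\sigma^2/2)}\ge\Big(1+\frac1i\Big)e^{-\sigma^2/(2i)}.$$
Hence $\prod_{i=1}^{k-1}v_i\ge kv^{k-1}e^{-\sigma^2(1+\ln m)/2}$ for $k\le m$. Since $1+(k-1)\kappa\le k$, the bound follows by comparing (17) and (18) term by term.

*Optimality:* Write $\boldsymbol\theta_i=e^{j\sigma\mathbf g_i}$ with independent standard Gaussian vectors $\mathbf g_i$. The variable $\sigma^{-2(m-1)}G_m$ is the Gram determinant of $\boldsymbol\theta_1$ and the vectors $(\boldsymbol\theta_i-\boldsymbol\theta_1)/\sigma$, $i\ge2$. By Hadamard's inequality, it is at most $n\prod_{i\ge2}\|\mathbf g_i-\mathbf g_1\|^2$.

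As $\sigma\to0$, it converges to $n$ times the Gram determinant of the projections of the $\mathbf g_i-\mathbf g_1$ onto $\mathbf 1^\perp$. This is a real Wishart determinant of size $m-1$ with $n-1$ degrees of freedom. By Bartlett's decomposition, it has the law of a constant times $\prod_{i=1}^{m-1}\chi^2_{n-i}$, whose Jensen gap is $\Delta$. The stated limit follows from (3), Lemma 3(c), and (19). ∎

The upper bound of [1, Th. 9] is (18) with $(1-\kappa)^{k-1}(1+(k-1)\kappa)$ replaced by the larger quantity $\sigma^{2(k-1)}(k+\sigma^2)$. It is thus valid for the exact model as well, and (18) improves it. As $\sigma\to0$, each coefficient in (17) is asymptotic to the corresponding coefficient in [1, Th. 7]. Removing the linearization therefore costs nothing to leading order.

For the $16\times16$ array and $3.8^\circ$ rms phase noise reported in [1], the minimum in (19) is less than $0.02$ bit.

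## VI. Conclusions

The capacity reported by a switched sounder is determined by the second-moment quantity (2) up to $c(K)$ per stream. This holds for every physical channel, SNR, and phase noise level, and $c(K)$ is optimal. Correlation costs about $\ln K$ per stream in the worst case. For a free-running oscillator with sequential switching, it does not increase the worst-case constant at all.

Three finer questions remain open. For i.i.d. phases and general $\mathbf H$, we have only located the best constant per stream in $[\delta_1/2,\delta_1]$. We do not know whether the minimum in (19) can be dropped at every noise level. Finally, the true growth of $\Gamma_m$ is unknown.

## Appendix

The following facts are standard. We include the short proofs of the first two.

**Lemma 3.** Let all variables below be nonnegative and integrable.

- (a) If $Y\ge_{\rm Lt}Y'$, then $\langle Y\rangle_p\ge\langle Y'\rangle_p$ for all $p\ge0$.
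- (b) For finite sums, $\langle\sum_iY_i\rangle_0\ge\sum_i\langle Y_i\rangle_0$. Hence $J(\sum_iY_i)\le\max_iJ(Y_i)$, where terms that vanish almost surely are omitted.
- (c) If $Y_\varepsilon\to Y$ almost surely, $\mathbb EY>0$, and the $Y_\varepsilon$ have a common integrable majorant, then $\liminf J(Y_\varepsilon)\ge J(Y)$.

*Proof:* Part (a) follows from the identities
$$y^{-p}=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}e^{-ty}\,dt,\qquad\ln y=\int_0^\infty\frac{e^{-t}-e^{-ty}}t\,dt.$$
For (b), put $Y=\sum_iY_i$. If $\langle Y\rangle_0=0$, then every $\langle Y_i\rangle_0$ vanishes. Otherwise, Jensen's inequality gives $\langle Y_i\rangle_0/\langle Y\rangle_0\le\mathbb E(Y_i/Y)$, and we sum over $i$. For (c), dominated convergence gives $\mathbb EY_\varepsilon\to\mathbb EY$, and the reverse Fatou lemma gives $\limsup\mathbb E\ln Y_\varepsilon\le\mathbb E\ln Y$. ∎

**Lemma 4** (see [12], [13])**.** Let $p\ge0$, and let $f_1,f_2$ be bounded continuous functions on $\mathbb R^N$ such that
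$$f_1(\mathbf y)\le f_2(\mathbf x)+\frac{\|\mathbf x-\mathbf y\|^2}{2(1+p)}\qquad\text{for all }\mathbf x,\mathbf y.$$
Then $\mathbb Ee^{f_1(\mathbf g)}\le\langle e^{f_2(\mathbf g)}\rangle_p$ for $\mathbf g\sim\mathcal N(\mathbf 0,\mathbf I_N)$.

*Proof:* Let $p>0$ and $\theta=1/(1+p)$, and let $\phi$ be the standard Gaussian density. The hypothesis is equivalent to
$$\phi(\theta\mathbf x+(1-\theta)\mathbf y)\ge\big(e^{-pf_2(\mathbf x)}\phi(\mathbf x)\big)^\theta\big(e^{f_1(\mathbf y)}\phi(\mathbf y)\big)^{1-\theta}.$$
The Prékopa–Leindler inequality states that such a pointwise inequality between three nonnegative functions passes to their integrals. Thus $1\ge(\mathbb Ee^{-pf_2})^\theta(\mathbb Ee^{f_1})^{1-\theta}$, which is the claim. For $p=0$, apply this case with parameter $p'>0$ to $f_1/(1+p')$ and $f_2/(1+p')$, and let $p'\to0$. ∎

**Theorem 7** (Turán–Nazarov inequality [14])**.** There is an absolute constant $A\ge1$ with the following property. Let $f(x)=\sum_{l=1}^Nb_le^{j\omega_lx}$ with $b_l\in\mathbb C$ and $\omega_l\in\mathbb R$. For every bounded interval $\mathcal I$ and every measurable $\mathcal E\subset\mathcal I$ of positive measure,
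$$\sup_{\mathcal I}|f|\le\big(A|\mathcal I|/|\mathcal E|\big)^{N-1}\sup_{\mathcal E}|f|.$$

## References

[1] D. S. Baum and H. Bölcskei, "Information-theoretic analysis of MIMO channel sounding," *IEEE Trans. Inf. Theory*, vol. 57, no. 11, pp. 7555–7577, 2011. Theorem numbers refer to the 2007 version, arXiv:0709.1441.

[2] P. Almers, S. Wyne, F. Tufvesson, and A. F. Molisch, "Effect of random walk phase noise on MIMO measurements," in *Proc. IEEE VTC Spring*, 2005, pp. 141–145.

[3] T. Pedersen, A. Taparugssanagorn, J. Ylitalo, and B. H. Fleury, "On the impact of TDM in estimation of MIMO channel capacity from phase-noise impaired measurements," in *Proc. Int. Zurich Seminar on Communications*, 2008, pp. 128–131.

[4] S. Yang and S. Shamai, "On the multiplexing gain of discrete-time MIMO phase noise channels," arXiv:1603.05584, 2016.

[5] Q. T. Zhang, X. W. Cui, and X. M. Li, "Very tight capacity bounds for MIMO-correlated Rayleigh-fading channels," *IEEE Trans. Wireless Commun.*, vol. 4, no. 2, pp. 681–688, 2005.

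[6] X. Gao, B. Jiang, X. Li, A. B. Gershman, and M. R. McKay, "Statistical eigenmode transmission over jointly-correlated MIMO channels," arXiv:0903.1952, 2009.

[7] A. Barvinok, "Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor," *Random Structures Algorithms*, vol. 14, pp. 29–61, 1999.

[8] H. König, "On the best constants in the Khintchine inequality for Steinhaus variables," *Israel J. Math.*, vol. 203, pp. 23–57, 2014.

[9] M. Rapaport, T. Tkocz, and I. Wu, "Negative moments of Steinhaus sums," arXiv:2512.09077, 2025.

[10] Y. Han and Z. Song, "A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices," arXiv:2611.25547, 2026.

[11] G. Huisken, "Asymptotic behavior for singularities of the mean curvature flow," *J. Differential Geom.*, vol. 31, pp. 285–299, 1990.

[12] B. Maurey, "Some deviation inequalities," *Geom. Funct. Anal.*, vol. 1, pp. 188–197, 1991.

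[13] S. G. Bobkov and M. Ledoux, "From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities," *Geom. Funct. Anal.*, vol. 10, pp. 1028–1052, 2000.

[14] F. L. Nazarov, "Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type," *St. Petersburg Math. J.*, vol. 5, no. 4, pp. 663–717, 1994.
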